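\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{probl}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\tp}{^{\mathsf T}}

\begin{document}

\title{On Rich Lines in Proper 3D Sets.\\
       Elekes's Incidence Bound by Linear Algebra.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short, self-contained proof of Elekes's incidence bound for
proper 3--dimensional point sets. It rests on one dimension estimate for
polynomials, obtained by minimizing a product of determinants.
\end{abstract}

\section{Introduction}

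\subsection{The planar bound}

An \emph{incidence} is a pair consisting of a point and a line through it.
A line is \emph{$k$--rich} for a finite set if it contains at least $k$
points of the set. The basic fact about incidences is the following.

\begin{prop}[Szemer\'edi and Trotter \cite{ST}]\label{STProp}
Between $N$ points and $M$ lines of $\R^2$ there are
$O(N^{2/3}M^{2/3}+N+M)$ incidences.
\end{prop}

We quote this only for comparison and shall not use it. Its exponents are
optimal, and a planar configuration is also a spatial one. So a better
estimate in $\R^3$ needs a hypothesis which makes the points spread out.
Elekes \cite{El} proposed such a hypothesis and found the sharp bound under
it. The purpose of this note is to prove his theorem by simpler means.

\subsection{Proper 3--dimensional sets}

\begin{defn}[Elekes]
A set $\cP\subset\R^3$ of $N\ge1$ points is \emph{proper 3--dimensional with
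constant $C$} if there are $n\le CN^{1/3}$ planes such that the points of
$\cP$ lie in pairwise different open cells of their arrangement.
\end{defn}

The cutting planes divide a line that meets $\cP$ into at most $n+1$
intervals. They divide a plane that meets $\cP$ into at most
$1+n+\binom n2\le(n+1)^2$ regions. Each interval or region holds at most one
point of $\cP$. Hence, with $K=C+2$,
\begin{equation}\label{SpreadEq}
|\cP\cap\ell|\le KN^{1/3}\quad\text{and}\quad
|\cP\cap\pi|\le K^2N^{2/3}
\end{equation}
for every line $\ell$ and every plane $\pi$. This is the only consequence of
the definition that we need.

\subsection{The main result}

\begin{thm}[Elekes \cite{El}]\label{MainThm}
Let $\cP\subset\R^3$ be a set of $N$ points, proper 3--dimensional with
constant $C$, and let $2\le k\le CN^{1/3}$. With implied constants depending
only on $C$,
\begin{enumerate}[(i)]
\item $\cP$ has $O(N^2/k^4)$ lines that are $k$--rich;
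\item these lines have $O(N^2/k^3)$ incidences with $\cP$;
\item any $M$ lines have
\[
O\Bigl(\min\bigl\{M+N^{1/2}M^{3/4},\ N^{1/3}M\bigr\}\Bigr)
\]
incidences with $\cP$. This is $O(N^{1/3}M)$ for $M\le N^{2/3}$,
$O(N^{1/2}M^{3/4})$ for $N^{2/3}<M\le N^2$, and $O(M)$ for $M>N^2$.
\end{enumerate}
None of the three orders of magnitude can be lowered.
\end{thm}

The idea is this. The value of a low-degree polynomial at a point can be
recomputed from its other values on any rich line through that point. If
every point lies on many rich lines, averaging these formulas gives a matrix
with small entries which fixes the value vectors of all such polynomials.
But a matrix with small entries cannot fix a space of large dimension.

Section~\ref{LowerSect} contains the matching examples.
Section~\ref{PolySect} turns the idea into the Main Lemma~\ref{MainLemma},
and Section~\ref{ProofSect} deduces the upper bounds. No incidence theorem
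is quoted in the proof. The tools are elementary facts about polynomials,
determinants and orthogonal projections.

\subsection{Earlier proofs and borrowed ideas}

Elekes, adapting an idea of Solymosi, counts the pairs of cells that are
separated by few of the cutting planes. His count depends on two theorems
about arrangements: Matou\v{s}ek's bound for $\le\varrho$--zones and
Clarkson's bound for $\le\varrho$--levels. Theorem~\ref{MainThm} can also be
deduced from Proposition~\ref{STProp} together with the spatial incidence
theorem of Guth and Katz \cite{GK15}, which depends on polynomial
partitioning. A bound of Guth--Katz type has recently been obtained without
partitioning \cite{PSTX}, by a long algebraic argument which builds on
Lewko's planar theorem \cite{Le}. The proof below needs no zones, levels,
random sampling, partitioning or intersection theory.

Its closest predecessor is the paper of Dvir and Gopi \cite{DG}. They apply
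rank bounds for design matrices \cite{BDWY,DSW} to the values of polynomials
on rich lines, and in three dimensions this works down to $N^2/k^3$ rich
lines. Hablicsek and Scherr \cite{HS} reached $N^2/k^4$ by using polynomial
partitioning instead. Their conclusion, a plane with $\Omega(N/k^2)$ points,
contradicts \eqref{SpreadEq} only for $k=O(N^{1/6})$.

Rescaling a matrix and then summing the squares of its entries is the method
of \cite{BDWY,DSW,DGOS}. Finding a good scaling from an extremal problem is
in the spirit of Barthe \cite{Ba} and Forster \cite{Fo}. Kroeker and Lund
\cite{KL} combine such a scaling with a line-by-line sum of squares in the
case of polynomials of degree one. Lemma~\ref{SpaceLemma} is a form of the
flat point argument of Guth and Katz \cite{GK10} (see also \cite{EKS}),
started from a polynomial of least degree as in \cite{KSS}. The deletion
process of Section~\ref{ProofSect} is standard. What we add is the treatment
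of all the polynomial relations on a line by one weighted projection
(Lemmas~\ref{WeightLemma} and~\ref{MainLemma}). This gains the factor $k$
missing from \cite{DG}.

\section{Lower bounds}\label{LowerSect}

As in \cite{El}, the examples are cube lattices. Given $N$, let
$m=\lfloor N^{1/3}\rfloor$ and take any $N$--element set with
$\{1,\dots,m\}^3\subseteq\cP\subseteq\{1,\dots,m+1\}^3$.
The planes $x_i=j+\frac12$ ($1\le i\le3$, $1\le j\le m$) show that $\cP$ is
proper 3--dimensional with constant $3$.

\begin{exa}\label{RichExa}
For every integer $2\le k\le N^{1/3}$, the set $\cP$ has at least
$2^{-12}m^6/k^4$ lines that are $k$--rich. Each of them has at least $k$
incidences, so (i) and (ii) are sharp.
\end{exa}

\begin{proof}
If $k>m/2$, take $m^2$ lattice lines parallel to an axis. Otherwise let
$T=\lfloor m/(2k)\rfloor\ge m/(4k)$, and consider the integer vectors $x,v$
with
\begin{gather*}
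1\le x_1\le T,\qquad 1\le x_2,x_3\le\lceil m/2\rceil,\\
T<v_1\le2T,\qquad 1\le v_2,v_3\le T,\qquad \gcd(v_2,v_3)=1.
\end{gather*}
The points $x,x+v,\dots,x+(k-1)v$ lie in $\{1,\dots,m\}^3$, so their line is
$k$--rich. This line determines $v$, its positive primitive direction
vector. Since $v_1>T$, it also determines $x$. At most
$\sum_{j\ge2}(T/j)^2<\frac23T^2$ pairs $(v_2,v_3)$ in $\{1,\dots,T\}^2$ have
a common factor. So we obtain at least
$T(m/2)^2\cdot T^3/3\ge 2^{-12}m^6/k^4$ different lines.
\end{proof}

\begin{exa}
For every $M\ge1$, some $M$ lines attain the order of magnitude in (iii)
with the same set $\cP$.
\end{exa}

\begin{proof}
Put $y=\min\{m,\ \frac18m^{3/2}M^{-1/4}\}$. If $y\ge2$, then
Example~\ref{RichExa} supplies $M$ lines that are $\lfloor y\rfloor$--rich.
If $y<2$, take $M$ lines through one point of $\cP$. In both cases there are
at least $\max\{M,yM/2\}$ incidences, and
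$yM=\Omega\bigl(\min\{N^{1/3}M,\ N^{1/2}M^{3/4}\}\bigr)$.
\end{proof}

\section{Polynomials on rich lines}\label{PolySect}

\subsection{Cores}

\begin{defn}
A \emph{$(k,r)$--core} is a pair $(Q,\cL)$, where $Q$ is a nonempty finite
set of points and $\cL$ is a finite set of lines, such that every line of
$\cL$ contains more than $k$ points of $Q$, and every point of $Q$ lies on
more than $r$ lines of $\cL$.
\end{defn}

From now on $s$ is a positive integer and $r\ge1$ is a real number. We write
$V_s(Q)$ for the vector space of functions on $Q$ which are restrictions of
real polynomials of degree less than $s$. We estimate its dimension for a
core, first from below and then from above. Note that a polynomial of degree
less than $s$ with $s$ zeros on a line vanishes on the whole line.

\subsection{Planes and flat points}

\begin{lem}\label{PlaneLemma}
If $(Q,\cL)$ is a $(2s,r)$--core lying in a plane, then
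$\dim V_s(Q)\ge s^2/2$.
\end{lem}

\begin{proof}
Fix a line of $\cL$. A second line passes through each of its points in $Q$,
so $|\cL|>2s$. A polynomial on the plane which has degree less than $s$ and
vanishes on $Q$ vanishes on all these lines. It is therefore divisible by
more than $2s$ different linear factors, and so it is zero. Thus
$\dim V_s(Q)=\binom{s+1}2$.
\end{proof}

\begin{lem}\label{SpaceLemma}
Let $(Q,\cL)$ be a $(3s,r)$--core in $\R^3$, with $r\ge2$. Then either
$\dim V_s(Q)\ge s^3/6$, or some plane contains a $(2s,r)$--core $(Q',\cL')$
with $Q'\subseteq Q$.
\end{lem}

\begin{proof}
If no nonzero polynomial of degree less than $s$ vanishes on $Q$, then
$\dim V_s(Q)=\binom{s+2}3\ge s^3/6$. Otherwise let $f$ be such a polynomial
of least degree. It vanishes on every line of $\cL$. Call $p\in Q$
\emph{regular} if $\nabla f(p)\ne0$. Regular points exist, because some
partial derivative of $f$ is a nonzero polynomial of smaller degree.

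Let $p$ be regular, and let $v$ be the direction of a line of $\cL$ through
$p$. Differentiating $f(p+tv)\equiv0$ gives
\[
\nabla f(p)\cdot v=0,\qquad v\tp\nabla^2f(p)\,v=0 .
\]
So the lines of $\cL$ through $p$ lie in the tangent plane at $p$. There are
at least three of them, and a binary quadratic form which vanishes in three
different directions is zero. Hence the symmetric bilinear form
$\nabla^2f(p)$ is zero on $\nabla f(p)^\perp$, and
\begin{equation}\label{FlatEq}
\nabla^2f(p)\,v\ \text{ is a multiple of }\ \nabla f(p).
\end{equation}

On this line put $g(t)=\nabla f(p+tv)$, so that $g'(t)=\nabla^2f(p+tv)\,v$.
The vector product $g\times g'$ vanishes at every point of $Q$ on the line:
at the regular points by \eqref{FlatEq}, and at the others because $g=0$
there. Its coordinates have degree less than $2s$, so $g\times g'\equiv0$.
Choose $i$ with $g_i(0)\ne0$. Then $(g_j/g_i)'\equiv0$ for every $j$, that is,
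\[
g(t)=\frac{g_i(t)}{g_i(0)}\,g(0).
\]
Since $g_i$ has fewer than $s$ roots, more than $2s$ points of $Q$ on the
line are regular and have the same tangent plane as $p$.

Now fix the tangent plane $\pi$ at one regular point. Let $Q'$ consist of the
regular points with tangent plane $\pi$, and let $\cL'$ consist of the lines
of $\cL$ which meet $Q'$. We have shown that $(Q',\cL')$ is a $(2s,r)$--core
in $\pi$.
\end{proof}

\subsection{Weights}

Let $(Q,\cL)$ be a $(2s,r)$--core. On each $\ell\in\cL$ fix an affine
coordinate $t$, and for $p\in Q\cap\ell$ put
\[
u_{\ell,p}=\bigl(1,t(p),\dots,t(p)^{s-1}\bigr)\tp\in\R^s .
\]
Any $s$ of these vectors form a Vandermonde matrix, which is nonsingular.
Given weights $w_p>0$ ($p\in Q$), let $U_\ell$ be the matrix with rows
$\sqrt{w_p}\,u_{\ell,p}\tp$ ($p\in Q\cap\ell$), and set
\[
G_\ell=U_\ell\tp U_\ell=\sum_{p\in Q\cap\ell}w_p\,u_{\ell,p}u_{\ell,p}\tp,
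\qquad
\Pi_\ell=U_\ell G_\ell^{-1}U_\ell\tp .
\]
Then $\Pi_\ell$ is the orthogonal projection onto the column space of
$U_\ell$. This space consists of the vectors
$\bigl(\sqrt{w_p}f(p)\bigr)_{p\in Q\cap\ell}$ with $\deg f<s$. The formula
$\partial\log\det G=\operatorname{tr}(G^{-1}\partial G)$ shows that
\begin{equation}\label{JacobiEq}
\Pi_\ell(p,p)=w_p\,u_{\ell,p}\tp G_\ell^{-1}u_{\ell,p}
=w_p\,\frac{\partial}{\partial w_p}\log\det G_\ell .
\end{equation}

\begin{lem}\label{WeightLemma}
The weights can be chosen so that, for every $p\in Q$,
\[
\sum_{\ell\in\cL,\ \ell\ni p}\Bigl(\Pi_\ell(p,p)-\frac12\Bigr)\le0 .
\]
\end{lem}

\begin{proof}
For $w\in(0,1]^Q$ define
\[
\Phi(w)=\prod_{\ell\in\cL}\frac{\det G_\ell}{\prod_{p\in Q\cap\ell}\sqrt{w_p}}\,.
\]
Let $w_1\ge\dots\ge w_m$ be the weights on one line $\ell$, where $m>2s$.
By the Cauchy--Binet formula, $\det G_\ell$ is the sum of the squares of the
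$s\times s$ minors of $U_\ell$. Keeping only the minor of the $s$ heaviest
points, we get
\[
\det G_\ell\ge c\,w_1\cdots w_s\ge c\sqrt{w_1\cdots w_{2s}}
\ge c\sqrt{w_1\cdots w_{m-1}} ,
\]
where $c>0$ is the least square of the finitely many Vandermonde determinants
above. So the factor of $\Phi$ belonging to $\ell$ is at least
$c/\sqrt{w_m}\ge c$. Every point lies on a line of $\cL$, whence
$\Phi(w)\ge c^{|\cL|}/\sqrt{\min_p w_p}$.

Thus $\Phi$ tends to infinity as the least weight tends to zero, and it
attains a minimum on $(0,1]^Q$. At the minimum we are free to decrease any
$w_p$, so $w_p\,\partial\log\Phi/\partial w_p\le0$. By \eqref{JacobiEq}, this
is the asserted inequality.
\end{proof}

\subsection{The dimension bound}

\begin{lem}[Main Lemma]\label{MainLemma}
Every $(2s,r)$--core $(Q,\cL)$ satisfies
\[
\dim V_s(Q)<\frac{2|Q|}{r}.
\]
\end{lem}

\begin{proof}
Take the weights of Lemma~\ref{WeightLemma}. Extend each projection
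$E_\ell=\mathrm{Id}-\Pi_\ell$ by zeros to a $Q\times Q$ matrix, and put
$A=\sum_{\ell\in\cL}E_\ell$. By Lemma~\ref{WeightLemma},
\[
a_p:=A(p,p)=\sum_{\ell\ni p}\bigl(1-\Pi_\ell(p,p)\bigr)>\frac r2 .
\]
Two points lie on at most one line, and $E_\ell=E_\ell\tp=E_\ell^2$.
Therefore
\[
\sum_{q\ne p}A(p,q)^2=\sum_{\ell\ni p}\sum_{q\ne p}E_\ell(p,q)^2
\le\sum_{\ell\ni p}E_\ell(p,p)=a_p .
\]
Define a matrix $S$ by $S(p,p)=0$ and $S(p,q)=-A(p,q)/a_p$ for $q\ne p$. Then
\[
\sum_{p,q}S(p,q)^2\le\sum_p\frac1{a_p}<\frac{2|Q|}r .
\]

For $f\in V_s(Q)$, the vector $x=\bigl(\sqrt{w_p}f(p)\bigr)_{p\in Q}$ is
annihilated by every $E_\ell$. So $Ax=0$, which is the same as $Sx=x$. These
vectors form a space of dimension $h=\dim V_s(Q)$. Let $x_1,\dots,x_h$ be an
orthonormal basis of it. Bessel's inequality, applied to each row of $S$,
gives
\[
h=\sum_{i=1}^h\|Sx_i\|^2\le\sum_{p,q}S(p,q)^2<\frac{2|Q|}r .\qedhere
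\]
\end{proof}

\section{Proof of Theorem~\ref{MainThm}}\label{ProofSect}

All three parts follow from one inequality.

\begin{prop}\label{KeyProp}
Let $\cP$ be a set of $N$ points in $\R^3$, at most $B$ of them in any plane.
For every integer $s\ge1$, the number $I$ of incidences between $\cP$ and any
$M$ lines satisfies
\[
I\le3sM+rN,\qquad\text{where}\quad
r=\max\Bigl\{2,\ \frac{12N}{s^3},\ \frac{4B}{s^2}\Bigr\}.
\]
\end{prop}

\begin{proof}
As long as it is possible, delete a line with at most $3s$ remaining points,
or a point on at most $r$ remaining lines. This destroys at most $3sM+rN$
incidences, so it is enough to show that no point survives.

If one does, we are left with a $(3s,r)$--core. Apply the Main Lemma in the
two cases of Lemma~\ref{SpaceLemma}. In the first case we get $s^3/6<2N/r$.
In the second, Lemma~\ref{PlaneLemma} and $|Q'|\le B$ give $s^2/2<2B/r$. Both
inequalities contradict the definition of $r$.
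\end{proof}

Now let $\cP$ be proper 3--dimensional. By \eqref{SpreadEq} we may take
$B=K^2N^{2/3}$. If $s\le KN^{1/3}$, then each of the three terms in the
definition of $r$ is at most $12K^3N/s^3$. Hence
\begin{equation}\label{KeyEq}
I\le3sM+12K^3\,\frac{N^2}{s^3}\qquad(1\le s\le KN^{1/3}).
\end{equation}

\begin{proof}[Proof of (i) and (ii)]
Let $M$ be the number of $k$--rich lines and $I$ the number of their
incidences. Since $M\le I/k$, part (i) follows from part (ii). If $k<6$, we
use $I\le N(N-1)$, which holds because each point lies on at most $N-1$ of
these lines. If $k\ge6$, take $s=\lfloor k/6\rfloor\ge k/12$. Then
$3sM\le kM/2\le I/2$, and \eqref{KeyEq} gives
$I\le24K^3N^2/s^3=O(N^2/k^3)$.
\end{proof}

\begin{proof}[Proof of (iii)]
By \eqref{SpreadEq}, we always have $I\le KN^{1/3}M$. This settles the case
$M\le N^{2/3}$, in which $N^{1/3}M\le N^{1/2}M^{3/4}$. For $M>N^{2/3}$ take
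$s=\lceil N^{1/2}M^{-1/4}\rceil\le2N^{1/3}$. Then \eqref{KeyEq} gives
\[
I\le3M+(3+12K^3)\,N^{1/2}M^{3/4}.\qedhere
\]
\end{proof}

The sharpness of the three bounds was shown in Section~\ref{LowerSect}.

\section*{Concluding remarks}

The argument also contains a proof of Proposition~\ref{STProp}. In the plane,
Lemma~\ref{PlaneLemma} and the Main Lemma rule out $(2s,r)$--cores with
$r=\max\{1,4N/s^2\}$. The deletion process with
$s=\lceil N^{2/3}M^{-1/3}\rceil$ then gives $I\le6(NM)^{2/3}+2M+N$.

We have bypassed Elekes's estimate for the number of close pairs of cells
and have not reproved it. Nor do we settle his question whether proper
$d$--dimensional sets have $O(N^2/k^{d+1})$ lines that are $k$--rich when
$d\ge4$. However, the Main Lemma holds in every dimension, so by the argument
of Section~\ref{ProofSect} a positive answer to the following would suffice.

\begin{probl}
Suppose that the points of $Q\subset\R^d$ lie in different open cells of an
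arrangement of $n$ hyperplanes. Is $\dim V_s(Q)\ge c_d\,|Q|\,(s/n)^d$ for all
$1\le s\le n$, with $c_d>0$ depending only on $d$?
\end{probl}

\end{document}
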